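\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{subsection}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\AD}{\operatorname{AD}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Spec}{\operatorname{Spec}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\BC}{\mathbb C}
\newcommand{\OO}{\mathscr O}
\newcommand{\LL}{\mathcal L}

\title[Growth of Inflectionary Invariants]{The Growth of Inflectionary Invariants for Isolated Complete Intersection Curve Singularities}
\author{Claude}
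\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The automatic degeneracies of an isolated complete intersection curve singularity $f$ measure its contribution to counts of $m^{\mathrm{th}}$-order inflection points. Patel and Swaminathan computed them for the node and deduced a lower bound for every $f$. We prove that for every $f$ the two weight-$2$ automatic degeneracies equal $\frac18\rho_f m^4\mp\gamma_f m^3+O(m^2)$, where $\rho_f$ and $\gamma_f$ are explicit integrals over the dual graph of a semistable reduction. The error term is optimal: we compute the automatic degeneracies of the tacnode and the ordinary triple point for all $m$, and their $m^2$ terms oscillate. In particular, automatic degeneracies need not be eventually polynomial. We deduce that for $m\ge4$ only the node and the cusp attain the lower bound. Assuming the Zilber--Pink conjecture for abelian varieties, a proof of which was recently released, we also show that the automatic degeneracies of a weighted homogeneous plane curve singularity are eventually quasi-polynomial, and we determine when they are eventually polynomial.
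\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper answers the following question, up to a sharp error term, for every isolated complete intersection curve singularity (ICIS):
\begin{center}
\emph{How does the contribution of a singular point to a count of\\ $m^{\mathrm{th}}$-order inflection points grow with $m$?}
\end{center}
We express the contribution through Dirichlet energies of functions on the dual graph of a semistable reduction, and we estimate those functions using a vanishing theorem.

\subsection{Motivations}

To count inflection points in a family with singular members, one replaces the sheaves of principal parts by vector bundles, as in the work of E.~Esteves~\cite{Est}. Part of the resulting degeneracy class is then supported at each singular point. For a general linear system, this part is an analytic invariant of the singularity $f$, which A.~Patel and A.~Swaminathan~\cite{PS} call an \emph{automatic degeneracy}. The ramification sequences $(0,\dots,0,1)$, $(0,\dots,0,2)$, and $(0,\dots,0,1,1)$ give invariants $\AD^m_{(1)}(f)$, $\AD^m_{(2)}(f)$, and $\AD^m_{(1,1)}(f)$.

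The main theorem of~\cite{PS} states that for a node these are $m(m-1)$, $\binom{m+1}4$, and $\binom{m+2}4$; the second number also appears in work of Z.~Ran~\cite{Ran}. It follows that
\begin{equation}\label{eq-PS}
\AD^m_{(2)}(f)\ge(\mult_0\Delta_f)\binom{m+1}4,\qquad
\AD^m_{(1,1)}(f)\ge(\mult_0\Delta_f)\binom{m+2}4
\end{equation}
for every $f$, where $\Delta_f$ is the discriminant. In each case the difference of the two sides is the number of inflection points that limit to the singularity. Patel and Swaminathan also show that the first bound is attained by the cusp, give upper bounds for plane curves that are asymptotically three times the lower ones, and compute examples with $m\le4$. They ask for formulas for the tacnode and the triple point, and they ask whether automatic degeneracies are eventually polynomial in $m$. We know of no later work on these questions.

Our method comes from a second area, the distribution of Weierstrass points of high order. A.~Neeman~\cite{Nee} proved their equidistribution on a Riemann surface. On a degenerating curve, O.~Amini~\cite{Ami} showed that they equidistribute toward the measure of S.~Zhang~\cite{Zha} on the dual graph; see also D.~Richman~\cite{Ric}. We borrow from~\cite{Ami} the idea of reducing Wronskians and following the slopes of a limit linear series along edges. Our use of Riemann--Roch with a bounded $h^1$ follows S.~D.~Cutkosky and V.~Srinivas~\cite{CS}. Weight-$2$ invariants are quadratic in the Weierstrass divisor, so they require finer estimates than equidistribution.

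\subsection{Overview of Main Results}

Let $\Gamma$ be the metric dual graph of the semistable reduction of a very general smoothing of $f$. Its boundary vertices correspond to the branches of $f$. Let $r(x)$ be the effective resistance from $x\in\Gamma$ to the boundary. Let $\alpha$ be the piecewise linear function that vanishes on the boundary and whose Laplacian is the canonical divisor of $\Gamma$ (see \S~\ref{sec-back}). Put
\begin{equation}\label{eq-rho}
\rho_f=\int_\Gamma(\alpha'+r')^2\,dx,\qquad
\gamma_f=\frac1{24}\int_\Gamma\big((2\alpha'+3r')^2-1\big)\,dx.
\end{equation}
Our main result is Theorem~\ref{thm-main}:

\begin{theorem*}
For every ICIS germ $f$, we have
\[
\AD^m_{(2)}(f)=\frac{\rho_f}8m^4-\gamma_fm^3+O(m^2),\qquad
\AD^m_{(1,1)}(f)=\frac{\rho_f}8m^4+\gamma_fm^3+O(m^2).
\]
\end{theorem*}

The same theorem gives explicit upper and lower bounds for every $m$, whose ratio tends to $1$ uniformly in $f$. For plane curves, $\rho_f$ and $\gamma_f$ are equisingularity invariants. The error term cannot be improved, as Theorem~\ref{thm-exact} shows:

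\begin{theorem*}
For the tacnode, we have
\[
\AD^m_{(2)}(y^2-x^4)=3\binom{m+1}4+T(m),\qquad \AD^m_{(1,1)}(y^2-x^4)=3\binom{m+2}4+T(m),
\]
where
\begin{equation}\label{eq-T}
48\,T(m)=\begin{cases}m^2(m^2-7)&\text{if } m\equiv0\pmod4,\\ (m^2-3)(m^2-4)&\text{if } m\equiv2\pmod4,\\ (m^2-1)(m^2-9)&\text{if $m$ is odd.}\end{cases}
\end{equation}
\end{theorem*}

Thus no polynomial agrees with these functions up to $o(m^2)$, and the polynomiality question has a negative answer in weight $2$. (In weight $1$ the answer is positive; see Theorem~\ref{thm-one}.) We also obtain closed formulas for the ordinary triple point. In Theorem~\ref{thm-gap}, we sharpen~\eqref{eq-PS}:

\begin{theorem*}
Both bounds in~\eqref{eq-PS} are equalities for the node and the cusp. For every other ICIS, both remain true after adding $T(m)$ to the right-hand side.
\end{theorem*}

Our last result, Theorem~\ref{thm-quasi}, uses the Zilber--Pink conjecture for abelian varieties. A proof over $\overline{\mathbb Q}$ appears in a recent preprint of OpenAI~\cite{OAI}, and F.~Barroero and G.~Dill~\cite{BD} reduce the complex case to that one. Since~\cite{OAI} is a preprint, we keep the conjecture as a hypothesis. Nothing outside \S~\ref{sec-quasi} depends on it.

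\begin{theorem*}
Assume the Zilber--Pink conjecture for abelian varieties. For a weighted homogeneous plane curve singularity, each weight-$2$ automatic degeneracy is eventually a quasi-polynomial in $m$. It is eventually a polynomial if and only if the singularity is a node or a cusp.
\end{theorem*}

We have not been able to decide whether quasi-polynomiality holds for every ICIS.

The paper is arranged as follows. In \S~\ref{sec-back}, we introduce Wronskian ideals and dual graphs, and in \S~\ref{sec-energy}, we express automatic degeneracies in these terms. We prove the main theorem in \S~\ref{sec-main} and treat weighted homogeneous singularities in \S~\ref{sec-eg}. Open problems are collected in \S~\ref{sec-open}.

\section{Background Material}\label{sec-back}

In this section, we recall the definition of automatic degeneracy and set up potential theory on dual graphs. We work over $\BC$.

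\subsection{Wronskian Ideals}

Let $X_0$ be the curve germ cut out by $f$. A \emph{smoothing} $X/B$ is the deformation of $X_0$ along a line through the origin of the miniversal base that is not contained in $\Delta_f$. The complete local ring $(A,\mathfrak m)$ of $X$ is normal and Cohen--Macaulay of dimension $2$, and it is flat over $\BC[[t]]$. A generator of $\omega_{X/B}$ determines a derivation $D\colon A\to\Omega^1_{X/B}\to\omega_{X/B}\simeq A$. For a plane curve with $t=f$, we can take $D=f_y\partial_x-f_x\partial_y$.

Let $\mathscr P^m$ be the module of relative principal parts of rank $m$. The operators $1,D,\dots,D^{m-1}$ define a map $\mathscr P^m\to A^m$ that is an isomorphism away from the closed point. It therefore identifies $A^m$ with $(\mathscr P^m)^{\vee\vee}$, and a list of $n$ elements of $\mathscr P^m$ gives an $m\times n$ matrix over $A$.

\begin{defn}
Let $a_m$ and $b_m$ be the least colength of the ideal of maximal minors of such a matrix, for $n=m-1$ and $n=m+1$ respectively. Let $w_m$ be the least colength of the ideal $(t,\det)$ for $n=m$. Following~\cite[\S~3.1]{PS}, $\AD^m_{(2)}(f)$, $\AD^m_{(1,1)}(f)$, and $\AD^m_{(1)}(f)$ are the minima of $a_m$, $b_m$, and $w_m$ over all smoothings.
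\end{defn}

Colength is upper semicontinuous, and a bound on it depends only on a finite jet of the data. So a general list computes $a_m,b_m,w_m$, and a very general smoothing computes the automatic degeneracies for all $m$ at once. We fix such a smoothing. Note that $a_1=a_2=b_1=0$.

\begin{defn}
The \emph{Wronskian ideal} $I_m\subset A$ is the ideal of maximal minors of $\mathscr P^m\to A^m$. It is generated by the Wronskians $\det(D^ih_j)_{0\le i,j<m}$ with $h_j\in A$.
\end{defn}

We have $I_0=I_1=A$, and $I_m$ is $\mathfrak m$-primary for $m\ge2$.

\subsection{Semistable Resolutions}

For $N\ge1$, the ring $A_N=A[\tau]/(\tau^N-t)$ is normal. A \emph{semistable resolution} is a resolution $Y\to\Spec A_N$ on which $\tau=0$ is a reduced simple normal crossings divisor and the strict transforms of the branches of $X_0$ are disjoint. We give each edge of the dual graph of this divisor length $1/N$. The vertices of the branches form the \emph{boundary}. Every other vertex $v$ corresponds to an exceptional curve $E_v$ of some genus $g_v$, and we put
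\[
K(v)=K_Y\cdot E_v=2g_v-2+\operatorname{val}(v).
\]
We call $Y$ \emph{minimal} if $K(v)\ge0$ for all $v$.

We use three standard consequences of semistable reduction. First, minimal semistable resolutions exist for sufficiently divisible $N$, and they share one metric graph $\Gamma$, because base change only subdivides edges. Second, every semistable resolution arises from a minimal one by repeatedly blowing up smooth points of the special fiber, so its graph $\Gamma'$ is $\Gamma$ with trees attached. Third, any finite set of $\mathfrak m$-primary ideals becomes invertible on some semistable resolution.

\subsection{Potentials on the Dual Graph}

Functions on $\Gamma'$ are continuous, piecewise smooth, and zero on the boundary. The Laplacian $\LL\varphi$ is the measure, on the complement of the boundary, that is $-\varphi''\,dx$ on edges and has mass at a vertex equal to minus the sum of the outgoing slopes. We write
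\[
\langle\varphi,\psi\rangle=\int_{\Gamma'}\varphi'\psi'\,dx=\int\psi\,d\LL\varphi,\qquad \|\varphi\|^2=\langle\varphi,\varphi\rangle.
\]
If $\varphi$ is affine on edges, put $Z_\varphi=N\sum_v\varphi(v)E_v$. Since $E_v^2=-\operatorname{val}(v)$, we have
\begin{equation}\label{eq-dict}
-Z_\varphi\cdot E_v=\LL\varphi(\{v\}),\qquad -Z_\varphi\cdot Z_\psi=N\langle\varphi,\psi\rangle.
\end{equation}

Let $G(\cdot,x)$ be the function with Laplacian $\delta_x$. Then $r(x)=G(x,x)$ is the effective resistance from $x$ to the boundary, and it is quadratic on each edge. Negative definiteness of the intersection form gives the following fact, for nonzero $h\in A_N$:
\begin{equation}\label{eq-max}
\text{if the non-exceptional part of $\div h$ has degree $\ge n$ on $E_v$, then } \div h\ge nZ_{G(\cdot,v)}.
\end{equation}
In particular, $\ord_{E_v}h\ge nNr(v)$ in this situation.

Define $\alpha$ by $\LL\alpha=\sum_vK(v)\delta_v$. Then $K_Y=-Z_\alpha$ is the divisor of the generator of $\omega_{X/B}$, so $D$ vanishes along $Z_\alpha$ as a section of the dual of the relative dualizing sheaf of $Y$. We have $\alpha\ge0$ on $\Gamma$. On the attached trees, oriented away from $\Gamma$, we have $\alpha'=-1$ and $r'=1$. Hence
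\[
R=\alpha+r
\]
is constant on each attached tree, and $\rho_f=\|R\|^2$.

\begin{remark}
For a plane curve, a general smoothing is $t=uf$ with $u$ a unit. The graph $\Gamma$, with its lengths and genera, is then determined by the embedded resolution graph of $f$; see~\cite{Nem}. So $\rho_f$ and $\gamma_f$ are equisingularity invariants.
\end{remark}

\section{Automatic Degeneracies and Wronskian Ideals}\label{sec-energy}

In this section, we recover all three automatic degeneracies from the ideals $I_m$.

\subsection{The Weight-$1$ Case}

The following is the local form of a computation of C.~Widland and R.~Lax~\cite{WL}; see also~\cite[\S~4]{GR}.

\begin{theorem}\label{thm-one}
Let $\delta_f$ be the $\delta$-invariant of $f$, and let $e_{i,0}<e_{i,1}<\cdots$ be the elements of the semigroup of its $i^{\mathrm{th}}$ branch. Then
\[
\AD^m_{(1)}(f)=w_m=\delta_f\,m(m-1)+\sum_i\sum_{j<m}(e_{i,j}-j).
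\]
In particular, $w_m$ is eventually a quadratic polynomial in $m$.
\end{theorem}

\begin{proof}
Let $\zeta$ be a parameter on the normalization of the $i^{\mathrm{th}}$ branch. There $D$ is a unit times $\zeta^{c_i}d/d\zeta$, where $c_i$ is the exponent of the conductor. Since $X_0$ is Gorenstein, $\sum c_i=2\delta_f$. The Wronskian of functions of distinct orders $\nu_0,\dots,\nu_{m-1}$ has order $\binom m2c_i+\sum(\nu_j-j)$, which is least when $\nu_j=e_{i,j}$. A general list attains the minimum on every branch. Finally, $e_{i,j}-j$ is eventually constant in $j$.
\end{proof}

\subsection{The Weight-$2$ Case}

On a semistable resolution where $I_m$ is invertible, write $I_m\OO_Y=\OO_Y(-Z_m)$ with $Z_m=Z_{z_m}$. This defines a function $z_m$ that is affine on edges. When $I_{m+1}$ is also invertible, put
\[
\ell_m=z_{m+1}-z_m,\qquad \mu_m=\LL z_m.
\]

\begin{proposition}\label{prop-energy}
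The measure $\mu_m$ is nonnegative of total mass $w_m$, and for $m\ge1$ we have
\[
a_m+b_m=\|z_m\|^2,\qquad a_{m+1}+b_m=\langle z_m,z_{m+1}\rangle.
\]
Consequently,
\begin{equation}\label{eq-incr}
a_{m+1}-a_m=\int\ell_m\,d\mu_m,\qquad b_{m+1}-b_m=\int\ell_m\,d\mu_{m+1}.
\end{equation}
\end{proposition}

\begin{proof}
Take $m+1$ general elements of $\mathscr P^{m+1}$, and let $u''$ be the determinant of their matrix. Let $u$ and $u'$ be the minors on the first $m$ rows with columns $\{1,\dots,m\}$ and $\{1,\dots,m-1,m+1\}$.

On the space of all square matrices, $u=u'=0$ is the generically reduced union of the loci where the upper left $m\times(m-1)$ block and the top $m\times(m+1)$ block drop rank. Likewise, $u=u''=0$ is the generically reduced union of the loci where the left $(m+1)\times m$ block and the top $m\times(m+1)$ block drop rank. All of these schemes are Cohen--Macaulay of codimension $2$, or empty. The lengths of their pullbacks to $\Spec A$, when finite, are therefore intersection multiplicities, and so they add:
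\[
\dim A/(u,u')=a_m+b_m,\qquad \dim A/(u,u'')=a_{m+1}+b_m.
\]

For $j\in\{m,m+1\}$, the image $\mathscr T_j$ of $\mathscr P^j\otimes\OO_Y$ in $\OO_Y^j$ is a vector bundle by Cramer's rule, and $\mathscr T_{m+1}$ surjects onto $\mathscr T_m$. Write $\div u=Z_m+H$, $\div u'=Z_m+H'$, and $\div u''=Z_{m+1}+H''$. The divisors $H,H',H''$ are degeneracy loci of our elements in these bundles. As above, $H\cap H'$ and $H\cap H''$ are unions of degeneracy loci of expected codimension $2$. The bundles are generated by $\mathscr P^{m+1}$, so for general elements these loci miss the exceptional curves and are empty. Similarly, $H$ contains no exceptional curve and misses the branches of $X_0$.

The projection formula now gives
\[
N\dim A/(u,u'')=H\cdot\div u''=H\cdot Z_{m+1}=-Z_m\cdot Z_{m+1},
\]
and likewise $N\dim A/(u,u')=-Z_m^2$. Now apply~\eqref{eq-dict}. Finally, $\mu_m(\{v\})=H\cdot E_v\ge0$, and these numbers sum to $H\cdot\div\tau=w_m$.
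\end{proof}

\begin{remark}
For $m=2$, we find that $b_2$ is the colength of two general elements of $I_2$. If $X_0$ has embedding dimension $n$, then $I_2$ is the ideal of maximal minors of the $(n-1)\times n$ Jacobian matrix of $X/B$. It has colength $\mult_0\Delta_f$, and by Hilbert--Burch it needs $n$ generators. So $\AD^2_{(1,1)}(f)=\mult_0\Delta_f$ if and only if $f$ is planar, which answers a question in~\cite[\S~8]{PS}. For the curve $xy-z^2=yz-x^2=0$ we get $8$. The value $6$ given in~\cite{PS} is the colength of $I_2$ itself.
\end{remark}

\section{Automatic Degeneracies of an Arbitrary ICIS}\label{sec-main}

In this section, we prove the main theorem. Put
\begin{align*}
P(m)&=\sum_{j<m}j\binom j2=\frac{m(m-1)(m-2)(3m-1)}{24},\\
Q(m)&=\sum_{j<m}j\binom{j+1}2=\frac{(m+1)m(m-1)(3m-2)}{24}.
\end{align*}

\begin{theorem}\label{thm-main}
Let $f$ be an ICIS germ, and define $\rho_f,\gamma_f$ by~\eqref{eq-rho}. Then
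\[
\AD^m_{(2)}(f)=\frac{\rho_f}8m^4-\gamma_fm^3+O(m^2),\qquad
\AD^m_{(1,1)}(f)=\frac{\rho_f}8m^4+\gamma_fm^3+O(m^2).
\]
Moreover, for every $m\ge1$ we have
\[
\rho_fP(m)\le\AD^m_{(2)}(f)\le\rho_fP(m+1),\qquad
\rho_fQ(m)\le\AD^m_{(1,1)}(f)\le\rho_fQ(m+1).
\]
\end{theorem}

\begin{remark}
For the node, $\Gamma=[0,1]$, $\alpha=0$, and $r=x(1-x)$. So $\rho_f=\frac13$ and $\gamma_f=\frac1{12}$, in agreement with~\cite{PS}.
\end{remark}

The proof has four steps: (a) estimate $z_m$; (b) compute $a_m+b_m$; (c) describe the slopes of the $\ell_j$; and (d) compute $b_m-a_m$. For each $m$, we work on a semistable resolution where $I_1,\dots,I_{m+1}$ are invertible. Its graph $\Gamma'$ depends on $m$, but all implied constants depend only on $\Gamma$ and $K$.

\subsection{Step (a): Estimating the Wronskian Ideals}

\begin{proposition}\label{prop-est}
Everywhere on $\Gamma'$, we have
\[
mR\le\ell_m\le(m+1)R,\qquad z_m=\frac{m^2}2R+O(1).
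\]
\end{proposition}

\begin{proof}
By base change and continuity, it suffices to treat a non-boundary vertex of $\Gamma'$. Choose a section over $\BC[[\tau]]$ through the corresponding curve. The order of $I_m$ along this section is $Nz_m$. Let $S$ be the image of the section in the minimal resolution $Y$, and let $E_v$ be the curve that $S$ meets. As $R$ is constant on attached trees, we must compare $z_m$ with $R(v)$. For the rest of the proof, the values of $\alpha$ and $r$ are taken at $v$.

Let $\zeta$ be a local equation of $S$. Near $S$, the derivation $D$ is a unit times $\tau^{N\alpha}\partial/\partial\zeta$. Hence
\begin{equation}\label{eq-cm}
Nz_m=\binom m2N\alpha+c_m,
\end{equation}
where $c_m$ is the colength of the image of $A_N$ in $\OO_{mS}=\BC[[\tau]][\zeta]/(\zeta^m)$. The difference $c_{m+1}-c_m$ is the least order in $\tau$ of the coefficient of $\zeta^m$ in a function that vanishes to order $m$ along $S$.

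Put $\mathcal G=Z_{G(\cdot,v)}$, so that $S+\mathcal G$ has degree $0$ on every exceptional curve. Write $m\mathcal G=Z+\Theta$ with $Z=\lfloor m\mathcal G\rfloor$, and put $\mathscr M_m=\OO_Y(-mS-Z)$. By~\eqref{eq-max},
\begin{equation}\label{eq-H0}
H^0(\mathscr M_m)=H^0(\OO_Y(-mS))\quad\text{and}\quad c_{m+1}-c_m\ge mNr.
\end{equation}
This gives $\ell_m\ge mR$.

The local vanishing theorem~\cite[Theorem 10.4]{Kol} states that $H^1(Y,\mathscr N)=0$ if the line bundle $\mathscr N$ has the same degrees on exceptional curves as $K_Y$ plus an exceptional $\mathbb Q$-divisor with coefficients in $[0,1)$. Since $\mathscr M_m$ has the same degrees as $\Theta$, we get
\begin{equation}\label{eq-van}
H^1(\mathscr M_m(H))=0\quad\text{for every divisor $H$ numerically equivalent to }K_Y.
\end{equation}
In particular, some global section of $\mathscr M_{m+1}(K_Y+S)$ generates its restriction to $S$. As $K_Y=-Z_\alpha$, this section is an element of $A_N$ that vanishes to order $m$ along $S$, and its coefficient of $\zeta^m$ has order $N\alpha+\lfloor(m+1)Nr\rfloor$. This gives $\ell_m\le(m+1)R$.

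Next we claim that $h^1(\mathscr M_m)=O(N)$. Since $Y$ is minimal, we can take $H$ in~\eqref{eq-van} to be a sum of sections, with $K(w)$ of them through $E_w$ for each $w$. Then $H^1(\mathscr M_m)$ is a quotient of $H^0(\mathscr M_m(H)|_H)$, so it has at most $\sum_wK(w)$ generators over $\BC[[\tau]]$. If $c$ is an integer at least the maximum of $\alpha$ on $\Gamma$, then multiplication by $t^c$ on $\mathscr M_m$ factors through $\mathscr M_m(K_Y)$. So $\tau^{cN}$ kills $H^1(\mathscr M_m)$, and the claim follows.

Finally, the sequence $0\to\OO_Y(-mS)\to\OO_Y\to\OO_{mS}\to0$ shows that $c_m=h^1(\OO_Y(-mS))-h^1(\OO_Y)$. By~\eqref{eq-H0} and Riemann--Roch on $Z$,
\begin{align*}
h^1(\OO_Y(-mS))-h^1(\mathscr M_m)&=-\chi(\OO_Z(-mS))=mS\cdot Z+\tfrac12Z\cdot(Z+K_Y)\\
&=\tfrac N2(m^2r+m\alpha)+\tfrac12\Theta\cdot(\Theta-K_Y).
\end{align*}
Here $|\Theta^2|$ is at most the number of edges, which is $N$ times the length of $\Gamma$, and $0\le\Theta\cdot K_Y\le\sum_wK(w)$. Since $\OO_Y=\mathscr M_0$, we obtain $c_m=\frac N2(m^2r+m\alpha)+O(N)$. Substituting into~\eqref{eq-cm} finishes the proof.
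\end{proof}

\subsection{Step (b): Computing the Sum}

Put $\varepsilon_m=z_m-\frac{m^2}2R$, which is uniformly bounded. The measure $\mu_m$ has mass $w_m=O(m^2)$, and $\LL R$ is a fixed measure on $\Gamma$ of finite total variation. Therefore
\begin{equation}\label{eq-eps}
\|\varepsilon_m\|^2=\int\varepsilon_m\,d\Big(\mu_m-\frac{m^2}2\LL R\Big)=O(m^2),\qquad
\langle\varepsilon_m,R\rangle=\int\varepsilon_m\,d\LL R=O(1).
\end{equation}
By Proposition~\ref{prop-energy}, it follows that
\begin{equation}\label{eq-sum}
a_m+b_m=\frac{\rho_f}4m^4+O(m^2).
\end{equation}

We can also prove the explicit bounds now. By~\eqref{eq-eps}, $R$ is the limit in energy of the functions $2z_m/m^2$, whose Laplacians are nonnegative. So $\LL R\ge0$. Summing the inequalities for $\ell_j$ gives $\binom j2R\le z_j\le\binom{j+1}2R$, and hence
\[
\binom j2\rho_f\le\int z_j\,d\LL R=\int R\,d\mu_j\le\binom{j+1}2\rho_f.
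\]
Now~\eqref{eq-incr} yields
\begin{gather*}
j\binom j2\rho_f\le a_{j+1}-a_j\le(j+1)\binom{j+1}2\rho_f,\\
j\binom{j+1}2\rho_f\le b_{j+1}-b_j\le(j+1)\binom{j+2}2\rho_f.
\end{gather*}
Summing over $1\le j<m$ gives the bounds in Theorem~\ref{thm-main}.

\subsection{Step (c): Describing the Slopes}

For $0\le j\le m$, put $\sigma_j=\ell_j-j\alpha$. Proposition~\ref{prop-est} says that
\begin{equation}\label{eq-sigma}
jr\le\sigma_j\le jr+R.
\end{equation}

\begin{lemma}\label{lem-slopes}
The functions $\sigma_j$ have the following properties:
\begin{enumerate}
\item[(a)] For $1\le j\le m$, we have $\sigma_{j-1}=\sigma_j$ on the support of $\mu_j$.
\item[(b)] On each edge, the slopes $\nu_0,\dots,\nu_{m-1}$ of $\sigma_0,\dots,\sigma_{m-1}$ are distinct integers.
\item[(c)] On an edge of $\Gamma$, these slopes lie in an interval of length $m+O(1)$.
\item[(d)] On an edge of an attached tree, oriented away from $\Gamma$, they are nonnegative.
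\end{enumerate}
\end{lemma}

\begin{proof}
Fix a non-boundary vertex $v$ and a point $\xi\in E_v$. For $h\in A_N$ of order $n$ along $E_v$, call $\bar h=(h/\tau^n)|_{E_v}$ its \emph{residue}. Together with $0$, the residues of elements of order $n$ form a finite-dimensional subspace of $\BC(E_v)$. These subspaces increase with $n$, since we may multiply by $\tau$, and their union generates the field $\BC(E_v)$.

Choose $h_0,h_1,\dots\in A_N$ of orders $n_0\le n_1\le\cdots$ such that the $\bar h_i$ with $n_i\le n$ form a basis of the $n^{\mathrm{th}}$ subspace. We may arrange that the integers $\nu_i=\ord_\xi\bar h_i$ are distinct and that $\nu_i<\nu_{i+1}$ whenever $n_i=n_{i+1}$. Modulo elements of arbitrarily high order along $E_v$, every element of $A_N$ is a $\BC[\tau]$-linear combination of the $h_i$.

The derivation $\tau^{-N\alpha(v)}D$ restricts to a nonzero derivation of $\BC(E_v)$, and linearly independent functions on $E_v$ have nonzero Wronskian. So the Wronskian of $h_{i_1},\dots,h_{i_j}$ has order exactly $\binom j2N\alpha(v)+n_{i_1}+\dots+n_{i_j}$ along $E_v$. It follows that $\sigma_i(v)=n_i/N$. It also follows that $\OO_{E_v}(-Z_j)$ is generated by those Wronskians for which $n_{i_1}+\dots+n_{i_j}$ is least. If $n_{j-1}<n_j$, there is only one of them. Then $\OO_{E_v}(-Z_j)$ is trivial and $\mu_j(\{v\})=0$, which proves (a).

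Now let $\xi$ be the node of an edge leaving $v$. In local coordinates with $\tau=\zeta\zeta'$ and $E_v=\{\zeta'=0\}$, the ideal $\tau^{-Nz_j(v)}I_j$ is generated by $\zeta^{z_j'}$. So the slope $z_j'$ is the least order at $\xi$ of the residue of one of our generators. On $E_v$, the derivation $\tau^{-N\alpha(v)}D$ is a unit times $\zeta^{\alpha'+1}d/d\zeta$. The least order is therefore $\binom j2\alpha'+\nu_0+\dots+\nu_{j-1}$. Hence $\sigma_i'=\nu_i$, which proves (b).

For (c), take $i,j<m$ and a general constant $c$, and put $h=\tau^{n_{m-1}-n_i}h_i+c\,\tau^{n_{m-1}-n_j}h_j$. The function $\bar h_i/\bar h_j$ has degree at least $|\nu_i-\nu_j|$, so $\bar h$ has at least that many zeros away from the nodes. By~\eqref{eq-max} and~\eqref{eq-sigma},
\[
|\nu_i-\nu_j|\,r(v)\le\sigma_{m-1}(v)\le(m-1)r(v)+R(v).
\]
The ratio $R/r$ is bounded on $\Gamma$, because $r$ is positive off the boundary and has slope $1$ at each boundary vertex. This proves (c).

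For (d), blow down the part of the tree beyond $\xi$. Then $\xi$ becomes a smooth point of the special fiber, so $h_i/\tau^{n_i}$ is regular there.
\end{proof}

\subsection{Step (d): Computing the Difference}

By~\eqref{eq-incr}, we have $b_m-a_m=\sum_{j<m}\|\ell_j\|^2$. By Lemma~\ref{lem-slopes}(a), we have $\langle z_j,\sigma_j-\sigma_{j-1}\rangle=0$ for $1\le j\le m$, and summation by parts gives
\[
\sum_{j<m}\langle\ell_j,\sigma_j\rangle=\langle z_m,\sigma_m\rangle.
\]
Since $\|\ell_j\|^2=2\langle\ell_j,\sigma_j\rangle+j^2\|\alpha\|^2-\|\sigma_j\|^2$, we arrive at the exact identity
\[
b_m-a_m=2\langle z_m,\sigma_m\rangle+\sum_{j<m}\big(j^2\|\alpha\|^2-\|\sigma_j\|^2\big).
\]
By~\eqref{eq-sigma}, $\langle z_m,\sigma_m\rangle=\int\sigma_m\,d\mu_m=m\langle z_m,r\rangle+O(m^2)$. Thus
\begin{equation}\label{eq-diff}
b_m-a_m=\int_{\Gamma'}\Big(2m\,z_m'r'+\sum_{j<m}\big(j^2\alpha'^2-\nu_j^2\big)\Big)dx+O(m^2).
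\end{equation}

Consider first an edge of an attached tree, where $r'=1$ and $\alpha'=-1$. By Lemma~\ref{lem-slopes}(b) and (d), the slopes in increasing order are $j+\lambda_j$ with $0\le\lambda_0\le\dots\le\lambda_{m-1}$. We have $\sum\lambda_j=z_m'=\varepsilon_m'$, and the integrand in~\eqref{eq-diff} is
\[
\sum_{j<m}\lambda_j\big(2(m-j)-\lambda_j\big).
\]
If $\lambda_j\ne0$, then both $m-j$ and $\lambda_j$ are at most $\varepsilon_m'$. So the integrand is at most $2\varepsilon_m'^2$ in absolute value. By~\eqref{eq-eps}, all the trees together contribute $O(m^2)$.

On an edge of $\Gamma$, Lemma~\ref{lem-slopes}(b) and (c) give
\[
\sum_{j<m}\nu_j^2=\frac1m\Big(\sum_{j<m}\nu_j\Big)^2+\frac{m^3}{12}+O(m^2).
\]
Moreover,
\[
z_m'=\frac{m^2}2(\alpha'+r')+\varepsilon_m',\qquad \sum_{j<m}\nu_j=\frac{m^2}2r'+\frac m2\alpha'+\varepsilon_m',
\]
and $\varepsilon_m'$ has $L^2$ norm $O(m)$. Substituting into~\eqref{eq-diff}, we find that
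\[
b_m-a_m=m^3\int_\Gamma\Big((\alpha'+r')r'+\frac{\alpha'^2}3-\frac{r'^2}4-\frac1{12}\Big)dx+O(m^2)=2\gamma_fm^3+O(m^2).
\]
Together with~\eqref{eq-sum}, this completes the proof of Theorem~\ref{thm-main}. \qed

\section{Weighted Homogeneous Singularities}\label{sec-eg}

In this section, we compute automatic degeneracies of weighted homogeneous plane curve singularities exactly, and we use the tacnode to sharpen the general lower bound.

\subsection{An Exact Formula}

Let $f\in\BC[x,y]$ be reduced, singular, and weighted homogeneous of degree $N$, for coprime weights $\deg x=p$ and $\deg y=q$. The unit in a general smoothing $t=uf$ can be absorbed by a weighted rescaling of $x$ and $y$, so we take $t=f$. Then $D$ is homogeneous of degree $\kappa=N-p-q$.

Let $C$ be the smooth completion of the curve $C^\circ=\{f=1\}$. Its points at infinity $\xi_1,\dots,\xi_k$ correspond to the irreducible factors $f_1,\dots,f_k$ of $f$, and its genus is $g=\delta_f-k+1$. Put $L_i=pq/\deg f_i$ and $H=\sum\xi_i/L_i$. Let $F_d$ be the space of restrictions to $C^\circ$ of polynomials of weighted degree at most $d$. An element of $F_d\setminus F_{d-1}$ has a pole of order at most $d/L_i$ at each $\xi_i$, with equality for some $i$ because $f$ is reduced. Hence $F_d=H^0(C,\lfloor dH\rfloor)$. Let $e_j$ be the least $d$ with $\dim F_d>j$.

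\begin{defn}
For $\xi\in C$, let $d_\xi(\nu)$ be the least $d$ such that $F_d$ contains a function of order $\nu$ at $\xi$, when there is one. The \emph{lines} at $\xi$ are the functions $s\mapsto d_\xi(\nu)+\nu s$. We consider them on a \emph{ray} $s\in[0,\infty)$ if $\xi\in C^\circ$, and on a \emph{leg} $s\in[0,L_i]$ if $\xi=\xi_i$.
\end{defn}

At $s=0$, the lines at any $\xi$ take the values $e_0,e_1,\dots$. Except in Example~\ref{eg-rho}, we now multiply all lengths and all functions on graphs by $N$. This leaves slopes and masses unchanged, and~\eqref{eq-incr} becomes
\begin{equation}\label{eq-incr2}
N(a_{m+1}-a_m)=\int\ell_m\,d\mu_m,\qquad N(b_m-b_{m-1})=\int\ell_{m-1}\,d\mu_m.
\end{equation}

\begin{proposition}\label{prop-lines}
We can take $\Gamma'$ to be the star obtained by joining, at $s=0$, the legs and initial segments of finitely many rays. We have $\alpha=\kappa-s$ on rays and $\alpha=\kappa(1-s/L_i)$ on legs. The function $\sigma_j$ is the $(j+1)^{\mathrm{th}}$ lowest of the lines.
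\end{proposition}

\begin{proof}
The substitution $(x,y)\mapsto(\tau^px,\tau^qy)$ identifies $\BC[x,y,\tau]/(f-\tau^N)$ with $\bigoplus_d\tau^dF_d$. Let $\zeta$ be a local parameter at $\xi\in C$. At the point $(\xi,0)$ of $C\times\mathbb A^1$, every homogeneous element is a unit times a monomial $\tau^d\zeta^\nu$. The ideals $\mathfrak m$ and $I_j$ are homogeneous. So after base change, toric modifications at finitely many such points give a semistable resolution on which they are invertible. Its vertices are monomial valuations $\tau\mapsto1$, $\zeta\mapsto s$, and the branch $f_i=0$ is $s=L_i$ on the $i^{\mathrm{th}}$ leg. At the center $\alpha=\deg D$, and the formulas for $\alpha$ follow.

Choose $h_\nu\in F_{d_\xi(\nu)}$ of order $\nu$ at $\xi$. The Wronskians of the elements $\tau^{d_\xi(\nu)}h_\nu$ generate $I_j$. Since the orders $\nu$ are distinct, the value of such a Wronskian is $\binom j2\alpha$ plus the sum of the corresponding $j$ lines. So $z_j-\binom j2\alpha$ is the sum of the $j$ lowest lines.
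\end{proof}

\begin{example}\label{eg-rho}
Put $\beta_i=\deg f_i/N$. In the original units, the $i^{\mathrm{th}}$ leg has length $pq/(N^2\beta_i)$. At the center, $r=pq/N^2$ and $\alpha=\kappa/N$. Along the leg, $r'$ varies linearly from $1$ at the boundary to $2\beta_i-1$ at the center. In terms of the Milnor number $\mu(f)=(N-p)(N-q)/pq$, integration gives
\begin{align*}
\rho_f&=\frac{pq}{N^2}\Big(\mu(f)^2+\sum_i\frac{(1-\beta_i)^2}{3\beta_i}\Big),\\
\gamma_f&=\frac{pq}{24N^2}\Big((2\mu(f)+1)^2+\sum_i\frac{3(1-\beta_i)^2-1}{\beta_i}\Big).
\end{align*}
An integer-valued quartic polynomial has leading coefficient in $\frac1{24}\mathbb Z$, so eventual polynomiality forces $3\rho_f\in\mathbb Z$. This fails for $y^2-x^{2g+1}$ with $g\ge2$, where $\rho_f=2g^2/(2g+1)$. It also fails for every ordinary $n$-fold point with $n\ge3$, where $\rho_f=(n-1)^2(3n^2-6n+4)/3n^2$.
\end{example}

Most rays contribute to~\eqref{eq-incr2} in a uniform way. Call $\xi\in C^\circ$ \emph{$n$-regular} if the map $F_d\to\OO_{C,\xi}/\mathfrak m_\xi^n$ has maximal rank whenever $\dim F_d\ne n$.

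\begin{lemma}\label{lem-regular}
Let $m\ge2$. The equalities
\[
\ell_m=m\kappa+e_{m-1},\qquad \ell_{m-1}=(m-1)\kappa+e_m
\]
hold on the support of $\mu_m$ at the center, and on the ray of any $\xi$ that is $n$-regular for $n=m-1,m,m+1$.
\end{lemma}

\begin{proof}
If the center carries mass, then $e_{m-1}=e_m$ by Lemma~\ref{lem-slopes}(a), and the claim there follows.

If $\xi$ is $n$-regular, then $d_\xi(\nu)\le e_n$ for $\nu<n$ and $d_\xi(\nu)\ge e_{n-1}$ for $\nu\ge n$. The open ray carries no mass unless $d_\xi(\nu)>d_\xi(\nu')$ for some $\nu<m\le\nu'$. By the inequalities above, this can happen only with $\nu=m-1$, $\nu'=m$, $d_\xi(m-1)=e_m$, and $d_\xi(m)=e_{m-1}$. The only mass is then at the crossing of these two lines. At that point, $\ell_m=m(\kappa-s)+e_{m-1}+ms$ and $\ell_{m-1}=(m-1)(\kappa-s)+e_m+(m-1)s$.
\end{proof}

We write $M_m$ for the mass of $\mu_m$ on the center and the rays, which is $w_m$ minus its mass on the open legs.

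\subsection{The Cusp, the Tacnode, and the Triple Point}

\begin{theorem}\label{thm-exact}
For every $m\ge1$, we have the following formulas:
\begin{enumerate}
\item[(a)] For the cusp, $\AD^m_{(2)}=2\binom{m+1}4$ and $\AD^m_{(1,1)}=2\binom{m+2}4$.
\item[(b)] For the tacnode, $\AD^m_{(2)}=3\binom{m+1}4+T(m)$ and $\AD^m_{(1,1)}=3\binom{m+2}4+T(m)$, with $T$ as in~\eqref{eq-T}.
\item[(c)] For the ordinary triple point, $\AD^m_{(2)}=\Phi(m)$ and $\AD^m_{(1,1)}=\Phi(-m)$, where
\[
54\,\Phi(m)=13m^4-21m^3-\begin{cases}27m^2-27m&\text{if } m\equiv0\pmod3,\\ 33m^2-23m-18&\text{if } m\equiv1\pmod3,\\ 27m^2-25m-18&\text{if } m\equiv2\pmod3.\end{cases}
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The first formula in (a) is proved in~\cite{PS}. For $m\le4$, the theorem agrees with the computer calculations tabulated there. For instance, the triple point has $\AD^3_{(2)}=6$, $\AD^4_{(2)}=29$, and $\AD^3_{(1,1)}=24$.
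\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm-exact}]
In all three cases $g=1$, $\kappa=1$, and $L_i=1$, and $e_j=\lfloor j/k\rfloor+1$ for $j\ge1$. By Riemann--Roch, every point of $C^\circ$ is $n$-regular for every $n$. Let $m\ge2$.

For the cusp, $N=6$ and all lines on the leg pass through $(1,0)$, so the leg carries no mass. Hence $M_m=w_m=m^2-1$. By Lemma~\ref{lem-regular}, both integrals in~\eqref{eq-incr2} equal $2m(m^2-1)$, which gives (a).

For (b) and (c), take $f=y(x^2+y^{k-1})$ with $k=2$ or $k=3$, so that $\deg x=1$ and $N=2+\deg y$. Then $w_m=km(m-1)$. By symmetry, it is enough to study the leg of the branch $y=0$, where $x$ has order $-1$ and $y$ has order $2$. The monomials not divisible by $x^2y$ form a basis of $\BC[x,y]/(f)$ and have distinct orders, so they give the lines. They are the powers $x^i$, with lines $i(1-s)$, and the sequence $y,xy,y^2,xy^2,\dots$, whose lines increase in this order on the open leg.

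The $n^{\mathrm{th}}$ term of this sequence is $x^\epsilon y^j$, where $j=\lceil n/2\rceil$ and $\epsilon=n+1-2j$. Its line is $\epsilon(1-s)+j(N-2(1-s))$. The mass of $\mu_m$ on the leg lies at the crossings of this line with the line of $x^{m-n}$. Such a crossing exists if and only if $\deg(x^\epsilon y^j)<m-n$, that is,
\[
1\le n\le n_0,\qquad n_0=\lfloor(k-1)m/k\rfloor-1.
\]
Its mass is the difference of the slopes, which is $m-(-1)^n$. It lies where $(m-(-1)^n)(1-s)=jN$, and there $\ell_m=(2m-n)(1-s)$ and $\ell_{m-1}=(2m-n-1)(1-s)$. So~\eqref{eq-incr2} and Lemma~\ref{lem-regular} give
\begin{align*}
a_{m+1}-a_m&=k\sum_{n=1}^{n_0}(2m-n)\Big\lceil\frac n2\Big\rceil+\frac{M_m}N(m+e_{m-1}),\\
b_m-b_{m-1}&=k\sum_{n=1}^{n_0}(2m-n-1)\Big\lceil\frac n2\Big\rceil+\frac{M_m}N(m-1+e_m),
\end{align*}
where $M_m=km(m-1)-k\sum_{n=1}^{n_0}(m-(-1)^n)$. The right-hand sides are cubic polynomials on each residue class modulo $4$ if $k=2$, and modulo $3$ if $k=3$. Summing them from $a_2=b_1=0$ gives (b) and (c).
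\end{proof}

\subsection{A Sharper Lower Bound}

\begin{theorem}\label{thm-gap}
Let $f$ be any ICIS germ other than a node or a cusp. Then for all $m\ge1$,
\begin{align*}
\AD^m_{(2)}(f)&\ge(\mult_0\Delta_f)\binom{m+1}4+T(m),\\
\AD^m_{(1,1)}(f)&\ge(\mult_0\Delta_f)\binom{m+2}4+T(m).
\end{align*}
In particular, for each $m\ge4$, either bound in~\eqref{eq-PS} is an equality exactly for the node and the cusp.
\end{theorem}

\begin{proof}
We first check that $f$ deforms to a tacnode. Suppose that the embedding dimension is at least $4$. Adding a small linear term to one equation lowers it by exactly one. In embedding dimension $3$, some member of the pencil of quadratic parts is reducible, so we may assume that the second equation has quadratic part divisible by $z$. Adding a small multiple of $z$ to the first equation then gives a plane curve of multiplicity at least $3$. Such a curve deforms to $D_4$. Finally, $D_4$ and $A_n$ for $n\ge3$ deform to $A_3$. By openness of versality, there are points $b$ of the miniversal base, arbitrarily close to $0$, whose fiber has a tacnode as its only singularity.

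We treat $\AD^m_{(2)}$, as the other case is the same. Extend a general list from our smoothing to a small representative of the miniversal family. Its degeneracy scheme is Cohen--Macaulay of codimension $2$ and finite over the base. Let $\mathcal D$ be its pushforward, which is a divisor. The intersection number of $\mathcal D$ with a line at a point is the length of the degeneracy scheme over that point in the corresponding $1$-parameter family. Hence $\mult_0\mathcal D\le\AD^m_{(2)}(f)$.

A general line through a general point of $\Delta_f$ smooths a node with smooth total space. By the formula of~\cite{PS} for the node, $\mathcal D'=\mathcal D-\binom{m+1}4\Delta_f$ is therefore effective. In the same way, a general line through $b$ gives $\mult_b\mathcal D\ge\AD^m_{(2)}(y^2-x^4)$. Since $\mult_b\Delta_f=3$, Theorem~\ref{thm-exact} shows that $\mult_b\mathcal D'\ge T(m)$. By upper semicontinuity, $\mult_0\mathcal D'\ge T(m)$. The last assertion follows because $T(m)>0$ for $m\ge4$.
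\end{proof}

\subsection{Quasi-Polynomiality}\label{sec-quasi}

We return to weighted homogeneous $f$. We use the Zilber--Pink conjecture in the following form (see~\cite{OAI,BD}):
\begin{quote}
(ZP) Let $V$ be an irreducible subvariety of a complex abelian variety that lies in no proper algebraic subgroup. Then the points of $V$ that lie in algebraic subgroups of codimension greater than $\dim V$ are not Zariski dense in $V$.
\end{quote}

\begin{theorem}\label{thm-quasi}
Assume \textup{(ZP)}, and let $f$ be a weighted homogeneous plane curve singularity. Then each of $\AD^m_{(2)}(f)$ and $\AD^m_{(1,1)}(f)$ agrees with a quasi-polynomial for large $m$. It agrees with a polynomial for large $m$ if and only if $f$ is a node or a cusp.
\end{theorem}

The hypothesis enters only through the next lemma. For $g\le1$ the lemma is immediate, for $g=2$ it follows from the Manin--Mumford theorem, and for $g=3$ it follows from work of Barroero, Dill, and L.~K\"uhne~\cite{BDK}.

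\begin{lemma}\label{lem-ZP}
Assume \textup{(ZP)}. Then all but finitely many points of $C^\circ$ are $n$-regular for every $n$.
\end{lemma}

\begin{proof}
A point that is not $n$-regular is an inflection point of some $F_d$ with $d\le e_n$. So there are finitely many for each $n$. If $n$ is large and $\xi$ is not $n$-regular, then by Riemann--Roch either $\lfloor dH\rfloor-n\xi$ or $K_C-\lfloor dH\rfloor+n\xi$ is equivalent to an effective divisor of degree at most $g-2$, for some $d$. We may thus assume that $g\ge2$.

Embed $C$ in its Jacobian $J$ with base point $\xi_1$. The canonical class is supported at infinity, since $D$ does not vanish on $C^\circ$. Each $f_i$ is a unit on $C^\circ$, and its divisor is a positive multiple of $\xi_i$ minus $(\deg f_i)H$. So the classes of degree $0$ supported at infinity are killed by a fixed integer $c\ge1$. It follows that $cn\xi$ lies in a fixed closed subset $W\subset J$ of dimension $g-2$.

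Suppose that infinitely many $\xi$ occur, necessarily with $n\to\infty$. Let $V\subset C\times W$ be a component of the closure of the pairs $(\xi,cn\xi)$ that dominates $C$. Then $\dim V\le g-1$. After multiplying by an integer, we may assume that the smallest algebraic subgroup $\mathcal A\subset J^2$ containing $V$ is connected. It surjects onto the first factor, so it contains the image of a homomorphism $u\mapsto(c'u,\psi u)$ from $J$ with $c'\ge1$.

For large $n$, the endomorphism $\psi-cc'n$ is an isogeny. Hence the map $\mathcal A\to J$ given by $(u,u')\mapsto u'-cnu$ is surjective, and its kernel has codimension $g>\dim V$. These kernels contain a dense set of points of $V$, which contradicts (ZP).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-quasi}]
We treat the rays and the legs separately, and then decide when the result is a polynomial.

\emph{The rays.} Let $\xi$ be one of the finitely many exceptions in Lemma~\ref{lem-ZP}. The numbers $d_\xi(\nu)$ are determined by the numbers $h^0(\lfloor dH\rfloor-\nu\xi)$. Replacing $(d,\nu)$ by $(d+pq,\nu+N)$ translates this divisor class by the point $pqH-N\xi\in J$. Up to such shifts, only finitely many pairs $(d,\nu)$ give a degree between $0$ and $2g-2$.

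The multiples of a point of $J$ that lie in a given subvariety are indexed by an eventually periodic set; this is the Skolem--Mahler--Lech theorem for abelian varieties (see~\cite{CS}). So there is an integer $c\ge1$ with $d_\xi(\nu+cN)=d_\xi(\nu)+cpq$ for large $\nu$. In particular, lines whose slopes are far apart never cross. It follows that on this ray, the slope of $z_m$ and the function $\ell_m-\ell_m(0)$ are eventually periodic in $m$. Since $e_{m+N}=e_m+pq$ for large $m$, Lemma~\ref{lem-regular} gives
\begin{equation}\label{eq-split}
\begin{aligned}
N(a_{m+1}-a_m)&=\int_{\text{legs}}\ell_m\,d\mu_m+M_m(m\kappa+e_{m-1})+(\text{periodic}),\\
N(b_m-b_{m-1})&=\int_{\text{legs}}\ell_{m-1}\,d\mu_m+M_m((m-1)\kappa+e_m)+(\text{periodic})
\end{aligned}
\end{equation}
for large $m$.

\emph{The legs.} On the $i^{\mathrm{th}}$ leg, the elements of the semigroup of the branch give the lines through $(L_i,0)$. List them as $\lambda'_1<\lambda'_2<\cdots$. There is a constant $c$ with $\lambda'_j=(j+c)(L_i-s)$ for large $j$. If $k=1$, there are no other lines, and the leg carries no mass.

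Suppose that $k\ge2$. All but finitely many of the other lines have positive slope. The unit $f_i$ has order $\nu_i=(N-\deg f_i)/L_i$ at $\xi_i$, and multiplication by it shows that $d_{\xi_i}(\nu+\nu_i)=d_{\xi_i}(\nu)+\deg f_i$ for $\nu>0$. So, with finitely many exceptions, these other lines are preserved by adding the positive function $\lambda=\deg f_i+\nu_is$. They therefore cross one another over only finitely many values of $s$, all rational. Subdivide the leg at these values.

On each resulting interval, list these lines as $\lambda_1<\lambda_2<\cdots$, so that $\lambda_{n+\nu_i}=\lambda_n+\lambda$ for large $n$. The mass of $\mu_m$ in the interval lies at the crossings of $\lambda_n$ with $\lambda'_{m+1-n}$. The mass of a crossing is the difference of the two slopes. Its product with $\ell_m$ is the determinant of the coefficients of the affine functions $m\alpha+\lambda_n$ and $m\alpha+\lambda'_{m+1-n}$, and similarly for $\ell_{m-1}$.

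On residue classes, these quantities are polynomials in $m$ and $n$, apart from boundedly many values of $n$ and of $m-n$, for which they are polynomials in $m$. The range of $n$ is found by comparing the two lines at the ends of the interval, so it is given by linear inequalities on each residue class. The sums over $n$ are therefore eventually quasi-polynomial. The same comparison shows that the values and one-sided slopes of $z_m$ at the subdivision points are eventually quasi-polynomial. By~\eqref{eq-split} and Theorem~\ref{thm-one}, so are $a_m$ and $b_m$.

\emph{The reducible case.} Suppose that $k\ge2$ and that $f$ is not a node. Then $g\ge1$ and $N>pq$. On an interval as above, write $\lambda_n=(n+\pi_n(s))\lambda/\nu_i$ for large $n$, where $\pi_n$ is smooth in $s$ and periodic in $n$. On the leg we have $r=\lambda(L_i-s)/N$. Solving $\lambda_n=\lambda'_{m+1-n}$, we see that the crossing has mass $m+O(1)$ and satisfies
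\[
\frac nm=\frac{\nu_i(L_i-s)}N+O\Big(\frac1m\Big),\qquad \sigma_m-mr=r(s)\big(1+c+\pi_n(s)\big).
\]
The subdivision points and the exceptional values of $n$ carry mass $O(m)$. It follows that the $i^{\mathrm{th}}$ leg has mass $(1-\beta_i)m^2+O(m)$, and so $M_m=gm^2+O(m)$. It also follows that $\int_{\text{legs}}(\ell_m-mR)\,d\mu_m$ is $m$ times a sum of Riemann sums, one for each residue class of $n$, up to $O(m)$. This integral is thus a constant times $m^2$, plus $O(m)$.

By~\eqref{eq-eps}, $m\int R\,d\mu_m$ is a constant times $m^3$, plus $O(m)$. At the center, $r=pq/N$. Combining these facts with~\eqref{eq-split}, we obtain
\[
N(a_{m+1}-a_m)=(\text{a polynomial in }m)+gm^2\Big(e_{m-1}-\frac{pq}Nm\Big)+O(m).
\]
Since $\ell_{m-1}=\ell_m-\alpha$ on the support of $\mu_m$, the same argument gives such a formula for $N(b_m-b_{m-1})$, with $e_m$ in place of $e_{m-1}$. The last factor is eventually periodic. It is not eventually constant, because the $e_m$ are integers and $0<pq/N<1$. So neither $a_m$ nor $b_m$ is eventually polynomial.

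\emph{The irreducible case.} Suppose that $f=y^p-x^q$. Then $N=pq$, $2g=(p-1)(q-1)$, and $\kappa=2g-1$. For large $m$ we have $e_m=m+g$ and $M_m=w_m=gm^2-\vartheta$, where $\vartheta=\sum_j(g+j-e_j)$. Up to periodic terms, the right-hand sides of~\eqref{eq-split} are $\Pi(m)$ and $-\Pi(-m)$, where
\[
\Pi(m)=(gm^2-\vartheta)(2gm+g-1).
\]
If $a_m$ or $b_m$ is eventually polynomial, the corresponding periodic term is constant, so $\Pi$ is constant modulo $N$. Taking finite differences, we find that $N$ divides
\[
12g^2,\qquad 2g(g-1),\qquad 3g^2-g-2g\vartheta.
\]
The first two conditions give $N\mid12g$. Hence $2g/N=(1-1/p)(1-1/q)$ is one of $\frac13,\frac12,\frac23,\frac56$. With $p<q$, the solutions are
\[
(2,3),\ (3,4),\ (4,9),\ (5,6),\ (7,36),\ (8,21),\ (9,16),\ (11,12).
\]
Apart from the cusp, the condition $N\mid2g(g-1)$ leaves $(3,4)$, $(5,6)$, and $(11,12)$. For these, $\vartheta=5,35,715$ and $3g^2-g-2g\vartheta=-6,-410,-69630$. These numbers are not divisible by $N=12,30,132$, respectively. So $f$ is a cusp.

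Conversely, the node and the cusp give polynomials, by~\cite{PS} and Theorem~\ref{thm-exact}.
\end{proof}

\section{Summary of Open Problems}\label{sec-open}

Several questions remain.
\begin{itemize}
\item Are the weight-$2$ automatic degeneracies of every ICIS eventually quasi-polynomial? Lemma~\ref{lem-ZP} concerns complete linear series on a smooth curve. In general, the spaces of residues in Lemma~\ref{lem-slopes} are incomplete, and we do not know how to control their special inflection points.
\item Among all ICIS germs, are the node and the cusp the only ones whose weight-$2$ automatic degeneracies are eventually polynomial?
\item In Theorem~\ref{thm-exact}, and for the two coefficients in Theorem~\ref{thm-main}, $\AD^m_{(1,1)}$ is obtained from $\AD^m_{(2)}$ by replacing $m$ with $-m$. Does this reciprocity hold whenever both are eventually quasi-polynomial?
\item Are $\rho_f$ and $\gamma_f$ constant in equisingular families of non-planar ICIS germs?
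\end{itemize}

\end{document}
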